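\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Field}{\mathbb{F}}
\newcommand{\alg}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\wu}{\mathfrak{u}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\CBn}{\mathcal{C}_{BN}}
\newcommand{\HBn}{\mathcal{H}_{BN}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Bar-Natan subcomplexes and unknotting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alishahi's theorem that the order of $h$-torsion in
the Bar-Natan homology of a knot is at most its unknotting number. If two
diagrams differ by a crossing change, a product of three elementary matrices
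identifies the complex of one with a subcomplex of the other that contains every
multiple of $h$. The bound follows from this inclusion, without basepoint
actions or chain homotopies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BN}, Bar-Natan constructed a deformation of Khovanov homology
\cite{Kh} which assigns to a knot $K$ a finitely generated module $\HBn(K)$ over
$\Field[h]$, where $\Field=\Z/2\Z$. Alishahi \cite{Ali} discovered that the
torsion of this module bounds the unknotting number $u(K)$ from below. Our aim
is to give a simpler proof of her result.

A class $\alpha\in\HBn(K)$ is \emph{torsion} if some power of $h$ annihilates
it. Its \emph{order} is then the least $n\ge 0$ with $h^n\alpha=0$.

\begin{defn}[\cite{Ali}]
The number $\wu(K)$ is the largest order of a torsion class in $\HBn(K)$.
\end{defn}

\begin{thm}[Alishahi]\label{thm:main}
Every oriented knot $K$ satisfies $\wu(K)\le u(K)$.
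\end{thm}

We deduce Theorem~\ref{thm:main} from a statement about the chain complexes
themselves. If the diagrams $D$ and $D'$ differ at one crossing then, ignoring
gradings, $\CBn(D)$ can be identified with a subcomplex of $\CBn(D')$ so that
\begin{equation}\label{eq:sandwich}
h\,\CBn(D')\ \subseteq\ \CBn(D)\ \subseteq\ \CBn(D').
\end{equation}
Hence a cycle of $\CBn(D)$ which bounds in $\CBn(D')$ also bounds in $\CBn(D)$
once it is multiplied by $h$. The only computation in the Frobenius algebra
needed for \eqref{eq:sandwich} is $m\Delta=h$.

The proof in \cite{Ali} uses a pair of chain maps between $\CBn(D)$ and
$\CBn(D')$ whose composites are homotopic to $h$, in parallel with work of
Alishahi and Eftekhary on knot Floer homology \cite{AE}. It introduces an action
of basepoints, expresses a saddle followed by its reverse in terms of this
action, and adapts a homotopy of Hedden and Ni \cite{HN} to move a basepoint past
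a crossing. Pairs of maps and homotopies of this kind also underlie the bound of
Alishahi and Dowlin from Lee homology \cite{AD}, and the stronger bounds of
Iltgen, Lewark and Marino \cite{ILM} and of Lewark, Marino and Zibrowius
\cite{LMZ}. An equivariant analogue of the theorem is due to Kim \cite{Kim}.
The inclusion \eqref{eq:sandwich} makes the basepoint action, the saddle
formula, the homotopy and the second map unnecessary for
Theorem~\ref{thm:main}.

We have not found \eqref{eq:sandwich} in the literature, but it has two close
relatives. First, our embedding is homotopic to Alishahi's crossing change map.
What we add is that this homotopy class contains an injective map whose cokernel
is killed by $h$. Second, Batson and Seed \cite[Proposition 2.3]{BS} showed, for
a different deformation of Khovanov homology, that changing a crossing between
two components of a link gives an isomorphic complex when the difference of their
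weights is invertible; see also \cite[Section 6]{GL}. The idea of comparing two
diagrams by rescaling one resolution of the crossing is already present there.

Section~\ref{sec:background} recalls the Bar-Natan complex, and
Section~\ref{sec:bound} contains the proof. The remaining two sections are not
needed for it: Section~\ref{sec:interpretation} explains the embedding as a
change of basis and compares it with Alishahi's map, and
Section~\ref{sec:example} shows by an example why gradings must be ignored.

\section{Background}\label{sec:background}

We fix notation for the Bar-Natan complex. Let $\alg=\Field[h][x]/(x^2+hx)$, with
multiplication $m$ and with the $\Field[h]$-linear comultiplication
\[
\Delta(1)=1\otimes x+x\otimes 1+h\,1\otimes 1,\qquad \Delta(x)=x\otimes x.
\]
(The basis $1,x$ is called $x_+,x_-$ in \cite{Ali}.) Since $m\Delta(1)=2x+h=h$
and $m\Delta(x)=x^2=hx$, we have
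\begin{equation}\label{eq:handle}
m\Delta=h\cdot\id_{\alg}.
\end{equation}

Each crossing of a diagram $D$ has a $0$-resolution and a $1$-resolution, and
changing the crossing interchanges the two. Resolving all crossings gives a
collection of circles, to which one assigns a tensor product over $\Field[h]$ of
copies of $\alg$, one for each circle. The free $\Field[h]$-module $\CBn(D)$ is
the direct sum of these tensor products over all complete resolutions. Its
differential has one component for each way of turning a single $0$-resolution
into a $1$-resolution. This component is $m$ if two circles merge and $\Delta$ if
one circle splits, tensored with the identity on the other circles.

We take from \cite{BN} only the facts that make $\HBn(K)$ well defined: the
differential squares to zero, and the homology of $\CBn(D)$ depends, up to
isomorphism of $\Field[h]$-modules, only on the knot $K$ that $D$ represents.
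The diagram without crossings shows that the homology of the unknot is $\alg$,
which has no nonzero torsion.

Gradings play no part in the definition of $\wu$, and we disregard them. Thus a
\emph{complex} is an $\Field[h]$-module $C$ with an endomorphism $\delta$ of
square zero, its homology is $\Ht(C)=\ker\delta/\operatorname{im}\delta$, and a
\emph{chain map} is an $\Field[h]$-linear map commuting with the differentials.

\section{The unknotting bound}\label{sec:bound}

We begin with the effect of an inclusion such as \eqref{eq:sandwich} on torsion.

\begin{lem}\label{lem:alg}
Let $C$ be a subcomplex of $(C',\delta)$ containing $hC'$. If $h^n$ annihilates
all torsion classes in $\Ht(C')$, then $h^{n+1}$ annihilates all torsion classes
in $\Ht(C)$.
\end{lem}

\begin{proof}
A cycle $z\in C$ whose class in $\Ht(C)$ is torsion also has torsion class in
$\Ht(C')$. So $h^nz=\delta y$ for some $y\in C'$. Then $h^{n+1}z=\delta(hy)$, and
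$hy\in C$.
\end{proof}

\begin{lem}\label{lem:embed}
If the diagrams $D$ and $D'$ differ by changing one crossing $c$, of either sign,
then there is an injective chain map $\Phi:\CBn(D)\to\CBn(D')$ whose image
contains $h\,\CBn(D')$.
\end{lem}

\begin{proof}
The two diagrams have the same complete resolutions, so their complexes have the
same underlying free module $M=M_0\oplus M_1$. Here $M_i$ is the sum over the
complete resolutions in which $c$, as a crossing of $D$, has its $i$-resolution.
Acting on column vectors, the differentials of $\CBn(D)$ and $\CBn(D')$ are
\[
\delta=\mat{d}{0}{f}{d}\qquad\text{and}\qquad\delta'=\mat{d}{g}{0}{d},
\]
where $d$ comes from the crossings other than $c$, while $f:M_0\to M_1$ and
$g:M_1\to M_0$ come from $c$. As $\delta$ and $\delta'$ square to zero, $f$ and
$g$ commute with $d$. Once the other crossings are resolved, one of $f,g$ is a
merge $m$ and the other is the split $\Delta$ that reverses it. By
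\eqref{eq:handle} we have $m\Delta m=hm$ and $\Delta m\Delta=h\Delta$, so
\begin{equation}\label{eq:cubic}
fgf=hf\qquad\text{and}\qquad gfg=hg.
\end{equation}

Define
\begin{equation}\label{eq:Phi}
\Phi=\mat{1}{0}{f}{1}\mat{1}{0}{0}{h}\mat{1}{g}{0}{1}=\mat{1}{g}{f}{h+fg}.
\end{equation}
The middle factor is injective and its image contains $hM$. The outer factors
are automorphisms of $M$, so $\Phi$ has the same two properties. Finally,
$\Phi\delta=\delta'\Phi$, because every entry of $\Phi$ commutes with $d$ and, by
\eqref{eq:cubic},
\[
\Phi\mat{0}{0}{f}{0}=\mat{gf}{0}{hf+fgf}{0}
=\mat{gf}{hg+gfg}{0}{0}=\mat{0}{g}{0}{0}\Phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that knots $J$ and $J'$ have diagrams $D$ and $D'$ differing at one
crossing. Lemma~\ref{lem:embed} identifies $\CBn(D)$ with a subcomplex of
$\CBn(D')$ containing $h\,\CBn(D')$, so Lemma~\ref{lem:alg} gives
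$\wu(J)\le\wu(J')+1$. Apply this along a sequence of $u(K)$ crossing changes
from $K$ to the unknot, for which $\wu=0$.
\end{proof}

\begin{remark}
The roles of $J$ and $J'$ can be exchanged. So the argument also recovers the
inequality $|\wu(J)-\wu(J')|\le 1$ of \cite[Corollary 3.3]{Ali}, and hence the
corresponding bound for the Gordian distance between any two knots.
\end{remark}

\section{An algebraic interpretation of the chain map}\label{sec:interpretation}

Keep the notation of Lemma~\ref{lem:embed}, and let $L$ and $U$ be the lower and
upper triangular factors in \eqref{eq:Phi}. Each is its own inverse. Use $U$ to
change basis in $\CBn(D)$, and $L$ to change basis in $\CBn(D')$. By
\eqref{eq:cubic}, the differentials become
\[
U\delta U=\mat{d+gf}{hg}{f}{d+fg}\qquad\text{and}\qquad
L\delta'L=\mat{d+gf}{g}{hf}{d+fg}.
\]
In these bases, changing the crossing only moves a factor of $h$ from one
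off-diagonal entry to the other, and $\Phi$ is the rescaling of $M_1$ by $h$.

In the original bases, Alishahi's crossing change map is the identity on $M_0$
and a sum $\x_p+\x_q$ of two basepoint actions on $M_1$; see \cite{ISST} for a
geometric description of these two parts. By \cite[Lemma 2.2]{Ali}, this sum
equals $h+fg$ on $M_1$. Her map is therefore
\[
\phi=\mat{1}{0}{0}{h+fg}=\Phi+\delta'\circ\id_M+\id_M\circ\delta,
\]
so $\phi$ and $\Phi$ agree on homology. However, $\phi$ vanishes on $f(M_0)$, so
it is not an embedding and Lemma~\ref{lem:alg} does not apply to it.

The relations \eqref{eq:cubic} are well known. Written in terms of basepoints,
they are the reason that $\phi$ is a chain map in \cite{Ali}, and they also hold
in the algebra of Kotelskiy, Watson and Zibrowius \cite{KWZ}.

\section{An example}\label{sec:example}

Let $D$ and $D'$ be the two diagrams of the unknot obtained from a plane curve
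with one double point, named so that
\[
\CBn(D)=\bigl(\alg\xrightarrow{\ \Delta\ }\alg\otimes\alg\bigr)
\qquad\text{and}\qquad
\CBn(D')=\bigl(\alg\otimes\alg\xrightarrow{\ m\ }\alg\bigr).
\]
Here $d=0$, $f=\Delta$ and $g=m$. By \eqref{eq:Phi}, the map $\Phi$ identifies
$\CBn(D)$ with the subcomplex of $\CBn(D')$ consisting of the pairs
$(a,b)\in\alg\oplus(\alg\otimes\alg)$ with $b\equiv\Delta(a)\pmod h$. In order of
increasing homological degree, the ranks of the first complex are $2,4$ and those
of the second are $4,2$. So no injective map between them is homogeneous for the
homological grading, and Lemma~\ref{lem:embed} would fail if $\Phi$ were required
to be homogeneous.

\end{document}
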